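\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rm}{Rm}

\title[Inverse scattering for asymptotically conic manifolds]{The inverse scattering problem for asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an asymptotically conic manifold of dimension $n\ge2$, with any cross section, is determined by its scattering matrix at all energies and the Taylor series of its metric at infinity. For most cones, the Taylor series need not be given.
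\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\ge2$, which is the union of a compact set and finitely many ends $(R_0,\infty)\times Z$ with
\begin{equation}\label{metric}
g=dr^2+r^2\gamma(1/r).
\end{equation}
Here $Z$ is closed and connected, and $\gamma(u)$ is a family of metrics on $Z$, smooth up to $u=0$. These are the scattering manifolds of Melrose \cite{Me}, written in the normal form of \cite{JS,GLT}. We ask whether the scattering matrix of one end, known at all energies, determines $(M,g)$. We show that it does once the Taylor series of $\gamma$ at $u=0$ is known, and that for most cones it is enough to know $\gamma(0)$. The metric may be large and may have trapped geodesics and conjugate points.

The analogous problem for asymptotically hyperbolic manifolds was solved in \cite{SB05}, by combining the boundary control method \cite{BeK} with a support theorem for the radiation fields. The problem for \eqref{metric} is the stated motivation of \cite{SB08}, where such a support theorem is proven for metrics that are warped products near infinity. The closest earlier results are of two kinds. In \cite{JS}, the Taylor series at infinity is recovered for perturbations of $\R^n$ and for a class of other cones. In \cite{IL}, the whole manifold is recovered, for very general ends, provided that the end on which one measures is known exactly. Neither excludes a rapidly decreasing difference of two metrics. The X-ray transform on these manifolds is inverted in \cite{GLT} in the absence of conjugate points, and near infinity in \cite{VZ} for $n\ge3$, under a restriction on the conjugate points of $Z$.

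Transmitted rays are a poor tool for working inward from infinity. In the plane, for instance, a tangential covector is conormal only to a radial line, and that line crosses the unknown interior. We use instead an idea of Nursultanov, Oksanen and Stefanov \cite{NOS}, who met a similar obstruction for time-dependent potentials. They insert two waves traveling in opposite directions into a pseudo-linearization identity. The product detects the covectors that transmitted rays miss, its support lies on one side of the reflection surface, and the lower order terms can be absorbed. In our problem, such waves let us test the metric at a point using only quantities which live farther out. A steep weight then replaces the smallness assumed in \cite{NOS}.

Several other tools are borrowed. Pseudo-linearization was used for backscattering in \cite{S92}. Intertwining operators, whose kernels solve an ultrahyperbolic equation, come from the Gelfand--Levitan theory, see \cite{Fa}. Our outgoing waves are a version of the parametrices of \cite{IK,MZ}, and our Carleman estimate is of the type used to exclude positive eigenvalues, see \cite{FH}. Absorbing an unknown coefficient with a Carleman parameter goes back to \cite{BuK}; see \cite{RS,ORS} for plane wave versions.

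We do not settle the problem for every cone. For some resonant cross sections, such as circles of length $2\pi/q$ with $q=2,3,\dots$, we still need the Taylor series as part of the data, see Remark~\ref{rem}.

\section{Main Results}
Fix an end of $M$. For $\lambda>0$ and $a\in C^\infty(Z)$, there is a unique solution of $(\Delta_g+\lambda^2)u=0$ which is outgoing on the other ends and satisfies
\[
u=r^{(1-n)/2}\big(e^{-i\lambda r}a+e^{i\lambda r}b+O(1/r)\big)
\]
on the chosen one. The \emph{scattering matrix} of that end is the map $\cS(\lambda):a\mapsto b$. The facts that we need about it are collected in Appendix~\ref{appA}.

Consider two such manifolds $(M_j,g_j)$, $j=1,2$. Their chosen ends are parametrized by the same $(R_0,\infty)\times Z$ and are asymptotic to the same cone
\[
g_0=dr^2+r^2\gamma_0,\qquad \gamma_0=\gamma_1(0)=\gamma_2(0).
\]
The topologies and the other ends are not assumed to be related.

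\begin{theorem}\label{thm1}
Assume that $\gamma_1$ and $\gamma_2$ have the same Taylor series at $u=0$, and that $\cS_1(\lambda)=\cS_2(\lambda)$ for all $\lambda>0$. Then $g_1=g_2$ for large $r$, and $(M_1,g_1)$ and $(M_2,g_2)$ are isometric.
\end{theorem}

Let $\varphi_t$ be the geodesic flow of $(Z,\gamma_0)$. We call $Z$ \emph{resonant} if $F\circ\varphi_t=e^{iqt}F$ for all $t$, with some integer $q\ge3$ and some $0\ne F\in L^2(SZ)$.

\begin{theorem}\label{thm2}
The assumption on the Taylor series in Theorem~\ref{thm1} can be dropped in each of the following cases:
\begin{itemize}
\item[(a)] $Z$ is not resonant;
\item[(b)] $n=2$, and $Z$ is a circle of length $\ell$, where $2\pi/\ell$ is not an integer;
\item[(c)] $\gamma_1(u)-\gamma_2(u)=O(u^2)$, and $Z$ is either the unit circle, or has constant curvature one with $n\ge3$.
\end{itemize}
\end{theorem}

Case (a) includes all $Z$ with a mixing flow, and so all negatively curved ones. Since $L^2(SZ)$ is separable, it also includes $(Z,c^2\gamma_0)$ for an arbitrary $\gamma_0$ and all but countably many $c>0$.

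\section{Proofs}
Assume from now on that $\cS_1=\cS_2$. Set $P_j=-\Delta_{g_j}$, $\Box_j=\partial_t^2+P_j$ and $h=g_1-g_2$, so that $h(\partial_r,\cdot)=0$. Fix a large $R$, depending on the two metrics. For a tensor field $u$ on the end, set
\[
|u|_l=\sum_{i\le l}r^i|\nabla_{g_0}^iu|_{g_0},\qquad
\|u\|_{l,N}=\sup_{r\ge R}\omega(r)^N|u|_l,\qquad \omega(r)=(1+\sqrt r)^2.
\]
Then $\omega\asymp r$ and $1/2\le r\omega'/\omega\le1$. We write $u\in S^{-\nu}$ if $|u|_l=O(r^{-\nu})$ for all $l$.

Working \emph{at scale $T$} means replacing $g_j$ by $T^{-2}g_j$ and $r$ by $r/T$. As $T\to\infty$, both metrics then tend to $g_0$ in $C^\infty$ on compact subsets of the cone. Constants in $\lesssim$ are independent of the scale and of the parameters $N$, $\lambda$, $\Lambda$ below. The brackets $\la\cdot,\cdot\ra$ are bilinear, $\|\cdot\|$ is the $L^2$ norm, and $\zeta\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$.

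\subsection{Two pseudo-linearization identities}
Let $W_{j,\pm}$ be the wave operators of Appendix~\ref{appA}. They are isometries, and $W_{j,+}^*W_{j,-}$ does not depend on $j$. Therefore
\[
U(W_{1,+}a+W_{1,-}b)=W_{2,+}a+W_{2,-}b
\]
defines an isometry on a subspace of $L^2(M_1)$. Extend it by continuity, and by zero on the orthogonal complement. Then $\|U\|\le1$, and $U$ intertwines $P_1$ and $P_2$.

Let $\chi(r)$ be supported in the chosen end, with $\chi=1$ for $r\ge R$. Regard multiplication by $\chi$ as a map from $L^2(M_1)$ to $L^2(M_2)$, and set $K=U-\chi$. Since $W_{1,\pm}^*U^*=W_{2,\pm}^*$, formula \eqref{profile} shows that the transpose of $K$ satisfies
\begin{equation}\label{strong}
\chi K^te^{it\sqrt{P_2}}\to0\quad\text{strongly, as }t\to\pm\infty.
\end{equation}
Up to complex conjugation and a multiplication operator of size $O(h)$, $K^t$ is the operator $K$ of the pair $(M_2,M_1)$. Our estimates for $K$ therefore apply to $K^t$ as well. Define the kernel $\cK$ by $\la\cK,f\otimes u\ra=\la Kf,u\ra$, and set
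\[
\cP=P_{1,x}-P_{2,y},\qquad (x,y)\in M_1\times M_2.
\]

\begin{proposition}\label{pr1}
(a) If $\Theta\in C_0^\infty(\{r>R\}^2)$, then
\begin{equation}\label{id1}
-\la\cK,\cP\Theta\ra=\int(\cP\Theta)(x,x)\,dV_2=\int\big((P_1-P_2)_x\Theta\big)(x,x)\,dV_2.
\end{equation}
(b) Let $V\in C^\infty([0,\infty);C_0^\infty(\{r>R\}))$. Assume that $V$, $V_t$ are bounded in $L^2$, and that $\Box_1V$, $(P_1-P_2)V$ belong to $L^1_tL^2$. Then
\begin{equation}\label{id2}
KV_t(0)=-\int_0^\infty\cos(t\sqrt{P_2})\big(K\Box_1V+(P_1-P_2)V\big)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $U$ annihilates $\cP\Theta$, which gives the first equality in (a). The second is the symmetry of $P_2$. Next, $P_2K-KP_1=P_1-P_2$ on functions supported in $r>R$, so
\begin{equation}\label{green}
\frac d{dt}\big(\la KV_t,u\ra-\la KV,u_t\ra\big)=\la K\Box_1V+(P_1-P_2)V,u\ra-\la KV,\Box_2u\ra.
\end{equation}
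Take $u=\cos(t\sqrt{P_2})u_0$ with $u_0\in C_0^\infty$, and integrate. The term at $t=\infty$ vanishes by \eqref{strong}.
\end{proof}

We measure $K$ as follows. Let $m=m(n)$ be the integer fixed in Lemma~\ref{lemK}. For $T\ge2R$, let $\kappa(T)$ be the least constant such that, at every scale $T'\ge T$,
\[
\|(1+P_2)^nKf\|+\|(1+P_1)^nK^tf\|\le\kappa(T)\|f\|_{C^m},\qquad f\in C_0^\infty(\{1<r<8\}).
\]
By \eqref{heat}, $\|u\|_{L^\infty}\lesssim\|(1+P_j)^nu\|$ at all scales. Hence, at scale $T$,
\begin{equation}\label{pair}
|\la\cK,F\ra|\lesssim\kappa(T)\int\|F(\cdot,y)\|_{C^m}\,dV_2(y)\quad\text{if }\supp F\subset\{1<r(x)<8\},
\end{equation}
and the same holds with $x$ and $y$ exchanged. Thus the size of $\cK$ is governed by the \emph{larger} of $r(x)$ and $r(y)$.

\subsection{Outgoing progressive waves}
Write $x=(r,\theta(x))$. With a small fixed $\iota>0$, set
\[
B(x,\theta)=r\cos\min\{d_Z(\theta(x),\theta),\iota/2\}.
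\]
We show in Appendix~\ref{appA} that, at scale $T$, the distances satisfy
\begin{equation}\label{dist}
d_{g_j}(x,y)\ge B(x,\theta)-B(y,\theta)-C/T.
\end{equation}
The next proposition is proven there too.

\begin{proposition}\label{pr2}
Let $(x_0,\xi_0)$ be a unit covector on the cone with $\xi_0(\partial_r)\ge0$, and let $x(t)$ be its $g_0$-geodesic. Set $\theta_\infty=\lim\theta(x(t))$ and $a=\lim(r(x(t))-t)$, as $t\to\infty$. Given $\varepsilon>0$, there is a $\Psi$DO $A$ of order zero, with kernel supported near $(x_0,x_0)$ and equal to the identity microlocally near $(x_0,\xi_0)$, with the following property. For every $l$, at all large scales $T$, there is a linear map $f\mapsto V(t)$, $t\ge0$, such that $V_t(0)=Af$ and
\begin{itemize}
\item[(i)] at each point $x\in\supp V(t)$ we have $r\ge r(x_0)/2$, $r\asymp\la t\ra$, and $B(x,\theta)\ge t+a-\varepsilon$ for some $\theta$ within $\varepsilon$ of $\theta_\infty$;
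\item[(ii)] $\|\Box_1V(t)\|_{C^l}\lesssim\la t\ra^{-l}\|f\|_{H^{-l}}$;
\item[(iii)] $\|V\|+\|V_t\|+T^\nu\la t\ra^2\|(P_1-P_2)V\|\lesssim\|f\|_{H^2}$ if $h\in S^{-\nu}$, $\nu\ge1$.
\end{itemize}
\end{proposition}

By complex conjugation, the same holds with $A$ microlocalized at $(x_0,-\xi_0)$, so all directions are covered. A microlocal partition of unity and \eqref{id2} give, at large scales $T$ and for $f$ supported in a fixed annulus,
\begin{equation}\label{far}
\|Kf\|\lesssim T^{-\nu}\|f\|_{H^2}+\|f\|_{H^{-l}}\quad\text{for every }l.
\end{equation}

\subsection{Sketch of the argument}
In the flat case, $e^{i\eta\cdot x}e^{i\eta\cdot y}$ solves $\cP\Theta=0$. It is the backscattering product used in \cite{NOS}, with the two waves evaluated at different points. A superposition over $\eta$ gives $\delta(x+y-2p)$, the kernel of the reflection about $p$. It meets the diagonal only at $(p,p)$, and on its support
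\[
|x|^2+|y|^2=2|p|^2+|x-y|^2/2.
\]
Cut it off and insert it into \eqref{id1}. This expresses $h$ at $p$ through $\cK$ in the region $\max(|x|,|y|)>|p|$. A Carleman estimate bounds $\cK$ by $h$ with the weight $\omega^N$. Together, these should give $\|h\|_{l,N}\le\frac12\|h\|_{l,N}+C^N$, and then $h$ has compact support.

Curvature causes two difficulties. First, the reflection acquires a tail near $(p,p)$. Lemma~\ref{lemP} shows that the tail is of much lower order than the main term. Second, the two rays leaving $p$ in opposite directions may meet again. This is handled by an $L^2$ estimate with no loss of derivatives, Lemma~\ref{lemR}, which lets us discard the frequencies above $e^{\delta N}$.

\subsection{Proof of Theorem~\ref{thm1}}
We first estimate $K$ by $h$.

\begin{lemma}\label{lemK}
There are $m$ and $C_0$, depending only on $n$, with the following properties.

(a) If $h\in S^{-\nu}$ with $\nu\ge1$, then $\kappa(T)=O(T^{-\sigma})$ for every $\sigma<\nu$.

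(b) If $h\in S^{-\infty}$, then for $N\ge100n$ and $T\ge2R$,
\[
\omega(T)^N\kappa(T)\lesssim N^{C_0}\|h\|_{m,N}+\omega(2R)^N.
\]
\end{lemma}

\begin{proof}
In this proof, exponents denoted by $C$ depend only on $n$. For $\lambda\in2^{\mathbb Z}$, let $\Pi_j$ be the spectral projection of $P_j$ on $[\lambda^2,4\lambda^2)$, and let $e_j(x)=\Pi_j\delta_x\in L^2(M_j)$. By \eqref{heat}, $\|P_j^le_j(x)\|\lesssim\lambda^{2l+n/2}$. Interior elliptic estimates give
\begin{equation}\label{ej}
\|\nabla^l e_j(x)\|\lesssim\lambda^{n/2}(\lambda+1/r)^l,\qquad r\ge R.
\end{equation}
Set $\vartheta=dV_2/dV_1$ and $w=Ue_1-\vartheta e_2$. Then $w$ takes values in the range of $\Pi_2$, and $\Pi_2Kf=\int fw\,dV_1$ for $f$ supported in $r>R$. Let $\mathsf P$ denote $P_2$ acting on the values of $w$. We have $(P_1-\mathsf P)w=\vartheta P_2e_2-P_1(\vartheta e_2)$, so
\begin{equation}\label{source}
\|(P_1-\mathsf P)w(x)\|\lesssim|h|_2\,r^{-2}\la\lambda r\ra^2\lambda^{n/2}.
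\end{equation}

We need a rough bound for $w$ far out. Work at a scale $T'$ with $\tau=\lambda T'\ge1$. Let $f_\xi=\chi_0e^{ix\cdot\xi}$, with $\chi_0$ a cutoff in a chart near $1\le r\le2$. For $|\xi|\le\tau^{1/2}$, we have $\|\Pi_jf_\xi\|\le\tau^{-2l}\|P_j^lf_\xi\|\lesssim\tau^{-l}$. For $|\xi|\ge\tau^2$, integration by parts and \eqref{ej} give $\|\Pi_jf_\xi\|\lesssim|\xi|^{-l}$. In the remaining range we use \eqref{far}. By Plancherel's theorem,
\begin{equation}\label{rough}
\|w\|_{H^1(1<r<2)}\lesssim (T')^{-\nu}\tau^{n+6}+\tau^{-l}\quad\text{for every }l.
\end{equation}
For bounded $T'$, this follows directly from \eqref{ej}.

Return to the original scale. Take $\sigma\in[1/2,\nu)$ and $b=0$ in case (a), and $\sigma=N$ and $b=n$ in case (b). Apply Theorem~\ref{carl}, with $s=\sigma+1/2$, to $(1-\zeta(r/R))\zeta(r/T')w$, where $T'\ge16T$. The right-hand side has three parts. By \eqref{source}, the square of the main one is at most a constant times
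\[
\|h\|_{2,\sigma}^2\,\lambda^n\int_0^{2T'}r^{n-2}(1+T/r)^{1/2}\la\lambda r\ra^4(1+\lambda^2r^2/s^2)^{-2b}\,dr.
\]
This is $O(\|h\|_{2,\sigma}^2\lambda\la\lambda T\ra^{1/2}\tau^{n+3})$ in case (a). In case (b), $\tau$ can be replaced by $N$. By \eqref{ej}, the inner cutoff contributes at most a constant times
\[
\omega(2R)^\sigma T^{1/4}\lambda^{n/2}\la\lambda\ra\lesssim\omega(2R)^\sigma\lambda^{1/2}\la\lambda T\ra^C.
\]
The outer cutoff contributes $C_\sigma(T')^{\sigma-1/2}$ times \eqref{rough}. In case (b), it disappears as $T'\to\infty$. In case (a), take $T'=16\max(T,1/\lambda)^{1+\delta}$ with a small $\delta>0$. Then $\tau$ is at least a positive power of $T'$, so that contribution is $O(\lambda^{1/2}\tau^{n+6})$. Moreover, $\tau\lesssim T^\delta\la\lambda T\ra(1+(\lambda T)^{-\delta})$. In both cases we obtain
\[
\|w\|_{L^2(T<r<8T)}\lesssim E\,\omega(T)^{-\sigma}(\lambda T)^{1/4}\la\lambda T\ra^C,
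\]
with $E=T^{C\delta}$ in case (a), and $E=N^{C_0}\|h\|_{m,N}+\omega(2R)^N$ in case (b).

Sum over $\lambda$. At scale $T$, and with some $i=i(n)$, we get
\[
\|(1+P_2)^{-i}Kf\|\lesssim E\,\omega(T)^{-\sigma}\|f\|,\qquad\supp f\subset\{1<r<8\}.
\]
Set $m=2(i+n)$, and apply $(1+P_2)^{-i}$ to the identity
\[
(1+P_2)^{m/2}Kf=K(1+P_1)^{m/2}f+\big((1+P_1)^{m/2}-(1+P_2)^{m/2}\big)f.
\]
The last term is $O(|h|_m\|f\|_{C^m})$. This proves (b), and also (a), since $\delta$ is arbitrary.
\end{proof}

In the rest of this subsection, $h\in S^{-\infty}$. The next lemma says that $\cK$ is smooth where one wave cannot be overtaken by the other.

\begin{lemma}\label{lemS}
Let $(x_0,\xi_0)$, $\theta_\infty$ and $a$ be as in Proposition~\ref{pr2}, with $r(x_0)\ge2$. Let $(y_0,\eta_0)$ be a unit covector with $B(y_0,\theta_\infty)<a$. Let $\mathcal X$ be a $\Psi$DO on the product, whose support is close enough to $(x_0,y_0)$ and whose microsupport is close enough to $(x_0,\pm\xi_0;y_0,\eta_0)$. Then, at large scales $T$,
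\[
|\la\cK,\mathcal XF\ra|\lesssim\kappa(T)\|F\|_{H^{-l}}\quad\text{for every }l.
\]
The same holds with the roles of $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
Take $\varepsilon$ and a neighborhood $\Omega$ of $y_0$ small. By (i) and \eqref{dist}, the distance from $\Omega$ to $\supp V(t)$ exceeds $t$. By finite speed of propagation, the term $(P_1-P_2)V$ does not contribute to \eqref{id2} in $\Omega$. Also, $\|K\Box_1V(t)\|\lesssim\kappa(T)\la t\ra^{m+n/2}\|\Box_1V(t)\|_{C^m}$. By (ii), $KA:H^{-l}\to L^2(\Omega)$ has norm $O(\kappa(T))$ for every $l$, so the same is true of its Hilbert--Schmidt norm. On the microsupport of $\mathcal X$, the frequencies in $x$ and $y$ are comparable. Hence $\mathcal X$ maps $H^{-l}$ to $L^2_yH_x^{-l}$, and $(1-A_x)\mathcal X$ is smoothing. The latter part is estimated by \eqref{pair}.
\end{proof}

We now show that the high derivatives of $h$ are controlled by the low ones, up to an arbitrarily small exponential factor.

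\begin{lemma}\label{lemR}
For every $l$ and $\delta>0$ there is $R_1$ such that, for all large $N$,
\[
\|h\|_{l,N}\lesssim e^{\delta N}\big(\|h\|_{m,N}+R_1^N\big).
\]
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$.

\emph{Step 1: a change of gauge.} The operator $v\mapsto\dv\mathcal L_vg_1$ on vector fields is elliptic. Patching parametrices built at dyadic scales, we get a parametrix which is uniformly bounded at all scales, with kernel supported in $|\log(r/r')|<\varepsilon$. Apply it to $\dv h$, call the result $v$, and set $h'=h-\mathcal L_vg_1$. Then $v,h'\in S^{-\infty}$, and $\dv h'$ is obtained from $h$ by a smoothing operator. Since $h(\partial_r,\cdot)=0$, the radial and tangential parts of $v$ solve
\[
2\partial_rv^r=-h'(\partial_r,\partial_r),\qquad r^2\gamma_1\partial_rv^\theta+d_\theta v^r=-h'(\partial_r,\cdot)|_{TZ}.
\]
Integrating from infinity, we bound $\sup\omega^N|h|_l$ by a constant times $\sup\omega^N|h'|_{l+2}$, both taken over $r\ge4R$. It is therefore enough to estimate $h'$.

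The derivative of $g\mapsto-\Delta_g$ at $g_1$ is
\begin{equation}\label{Pdot}
\dot P[h]u=\dv(h\nabla u)-\tfrac12\nabla\tr h\cdot\nabla u,
\end{equation}
and $\dot P[\mathcal L_vg_1]=[v,P_1]$. Thus
\begin{equation}\label{gauge}
P_1-P_2=\dot P[h']+(vP_1-P_2v)+Q,
\end{equation}
where $Q$ is a differential operator whose coefficients vanish quadratically in $h$. Since $h$ is bounded in $C^\infty$ at all scales, we have $\|h\|_{C^j}^2\lesssim\|h\|_{C^0}\|h\|_{C^{2j}}\lesssim\|h\|_{C^0}$. So every $C^j$ norm of the coefficients of $Q$ on an annulus is bounded by $\|h\|_{C^0}$ on a slightly larger one.

\emph{Step 2: the rays.} Let $p$ be a point of the exact cone with $r(p)=1$, and fix the direction of a covector $\eta\ne0$ at $p$. For a small $\xi\perp\eta$, normalized by $|\xi\pm\eta/2|=1$, let $\Gamma$ be the bicharacteristic of $P_{0,x}-P_{0,y}$ through $(p,\eta/2+\xi;p,\eta/2-\xi)$. It projects to the geodesics $x(t)$, $y(t)$ issued from $p$ with velocities $\xi\pm\eta/2$. If $\alpha$, $\beta$ are the radial components of these, then
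\[
r(x(t))^2=1+2\alpha t+t^2,\qquad r(y(t))^2=1+2\beta t+t^2.
\]
Since $|\alpha+\beta|\le2|\xi|$, we have $\max(r(x),r(y))>1-\varepsilon/2$ on $\Gamma$ for small $\xi$. Two distinct geodesics never have the same position and velocity at the same time. Hence $\Gamma$ avoids the conormal bundle of the diagonal, and the times when $x(t)=y(t)$ are isolated. We claim that $\xi$ can be chosen so that
\begin{itemize}
\item[(1)] neither geodesic hits the tip of the cone;
\item[(2)] $x(t)=y(t)$ with $t\ne0$ is possible only in $r>1$;
\item[(3)] either $\alpha\ne\beta$, or $\theta(x(t))$ and $\theta(y(t))$ have different limits, both as $t\to\infty$ and as $t\to-\infty$.
\end{itemize}
If $\eta(\partial_r)\ne0$, then $\alpha\ne\beta$, and the geodesics meet only at $t=0$. We take $\xi=0$, unless $\eta$ is radial, in which case any small $\xi\ne0$ works. If $\eta(\partial_r)=0$, take $\xi=\sin\epsilon\,dr$ with a small $\epsilon>0$. The geodesics project to $c(\pm s(t))$, where $c$ is a unit speed geodesic of $Z$, independent of $\epsilon$, and $s(\pm\infty)=\pm\pi/2-\epsilon$. While $r\le1$ we have $|s|\le2\epsilon$, which gives (2). The set where $c(s)=c(-s)$ is discrete. Indeed, at an accumulation point the geodesics $c(s)$ and $c(-s)$ would have the same velocity, so they would coincide, which is false near $s=0$. Thus (3) holds for a suitable $\epsilon$.

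Restrict $\Gamma$ to $|t|\le t_0$, with $t_0$ large. Then Lemma~\ref{lemS} applies at both endpoints. To see this at $t=t_0$, assume $\alpha\ge\beta$ and take $x_0=x(t_0)$, $y_0=y(t_0)$. Then $a=t_0+\alpha$ and $r(y_0)=t_0+\beta+O(1/t_0)$, so (3) gives $B(y_0,\theta_\infty)<a$. The other cases are symmetric.

\emph{Step 3: the test functions.} Work at a large scale $L$. Choose coordinates near $p$ in which $\eta$ is a multiple of $dx^1$. Set $X=(x+y)/2$, $Y=x-y=(Y^1,Y')$ and $\Sigma=\{Y^1=0\}$. For $u$ supported near $p$, prescribe on $\Sigma$, near $(p,p)$, the data
\[
f(X,Y')=\iint e^{i(\eta\cdot X+|\eta|\xi'\cdot Y')}a_0(X,\eta)b(\xi')\hat u(\eta)\,d\xi'd\eta.
\]
Here $a_0$ has order zero, $b\in C_0^\infty$, and the two localize near the initial covector of $\Gamma$. We have $\|f\|_{H^{\sigma+(n-1)/2}}\lesssim\|u\|_{H^\sigma}$ for all real $\sigma$.

Near a point of $\Gamma$, and for any hypersurface transversal to the projection of $\Gamma$ there, $\cP$ factors microlocally into an elliptic operator and a first order hyperbolic one. The Cauchy problem for the latter is well posed in every Sobolev space \cite[\S23.1, \S26.1]{H}. Solving finitely many such problems, and cutting off, we obtain a function $\Psi$ with data $f$ such that:
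\begin{itemize}
\item $\Psi$ is supported near the projection of $\Gamma$ and microlocalized near $\Gamma$;
\item up to a smoothing operator applied to $u$, $\cP\Psi$ is microlocalized near the endpoints;
\item the microlocal traces of $\Psi$ on transversal hypersurfaces have the Sobolev regularity of $f$, and each derivative of $\Psi$ costs one order.
\end{itemize}
All of this is uniform in $L$. At a crossing of the diagonal, choose a transversal hypersurface containing the diagonal. The further restriction to the diagonal costs $(n-1)/2$ derivatives, for any Sobolev index, because $\Gamma$ avoids the conormal bundle. Therefore
\begin{equation}\label{trace}
\|(\nabla^i\Psi)(x,x)\|_{H^{\sigma-i}}\lesssim\|u\|_{H^\sigma}.
\end{equation}

Insert $\Psi$ into \eqref{id1}, and use \eqref{gauge}. The left-hand side is estimated by Lemma~\ref{lemS} and \eqref{pair}. The term with $v$ equals $\int(v_x\cP\Psi)(x,x)\,dV_2$, and $\cP\Psi$ is smoothing near the diagonal. The term with $Q$ is estimated by \eqref{trace}. For every $s$, we get
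\begin{equation}\label{lin}
\Big|\int(\dot P[h']_x\Psi)(x,x)\,dV_2\Big|\lesssim E\|u\|_{H^{2-s}},
\end{equation}
where $E=\kappa((1-\varepsilon)L)+\|h\|_{C^0(1-3\varepsilon<r<C)}$.

Integrate by parts, so that no derivative falls on $h'$. By \eqref{trace} and (2), the crossings with $t\ne0$ contribute $O(\|h'\|_{H^s}\|u\|_{H^{2-s}})$, where the first norm is taken over a compact subset of $r>1$. Near $p$, the derivatives of $\Psi$ on $\Sigma$ are $\Psi$DOs applied to $f$. So the crossing at $t=0$ contributes $\la\mathcal Bh',u\ra$, with $\mathcal B$ a $\Psi$DO of order two. By \eqref{Pdot}, as $L\to\infty$ its principal symbol at $-\eta$ tends to a nonzero multiple of
\[
a_0\int\Big(\tfrac14h'(\eta,\eta)-h'(\xi,\xi)-\tfrac14|\eta|_{g_0}^2\tr h'\Big)b(\xi')\,d\xi'.
\]
Here $\xi=(\xi_1,|\eta|\xi')$ is determined by $\xi\perp\eta$, and is linear in $\xi'$. Let $b$ run over the second derivatives of a bump function. The resulting symbols determine $h'$ on $\eta^\perp\times\eta^\perp$. Together with $\dv h'$, they form an elliptic system for $h'$.

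\emph{Step 4: absorption.} Finitely many such systems cover the cosphere bundle over $r=1$. Hence, with some $c_1\in(0,\varepsilon/4)$ and at all large scales $L$,
\[
\|h'\|_{H^s(|r-1|<c_1)}\lesssim\|h'\|_{H^s(1+3c_1<r<C)}+\|h'\|_{H^{s-1}(|r-1|<\varepsilon)}+E.
\]
Let $\mathcal N_s$ be the supremum over $L\ge4R$ of $\omega(L)^N$ times the left-hand side. It is finite, since $h'\in S^{-\infty}$. The bounded range of $L$ not covered above contributes $O(R_1^N)$. By Lemma~\ref{lemK},
\[
\mathcal N_s\lesssim e^{-c_1N/2}\mathcal N_s+e^{4\varepsilon N}\big(\mathcal N_{s-1}+\|h\|_{m,N}+R_1^N\big).
\]
For large $N$, the first term is absorbed. Also $\mathcal N_0\lesssim e^{4\varepsilon N}\|h\|_{m,N}$. Iterate up to $s=l+n+2$, apply the Sobolev embedding, and take $4(s+1)\varepsilon<\delta$.
\end{proof}

We come to the reflection about a point. Set $G=r^2(\Rm_{g_1}-\Rm_{g_2})$. For a symmetric tensor $H$ in $\R^n$, let
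\[
(\cR H)_{abcd}=\partial_a\partial_cH_{bd}+\partial_b\partial_dH_{ac}-\partial_a\partial_dH_{bc}-\partial_b\partial_cH_{ad}.
\]
If $H_{ab}x^b=0$, then differentiation of this relation gives
\begin{equation}\label{SV}
x^ax^c(\cR H)_{abcd}=(x\cdot\partial)(x\cdot\partial+1)H_{bd}.
\end{equation}

\begin{lemma}\label{lemP}
For every integer $J\ge n+10$ there are $k\ge J$, $l$ and $c>0$ with the following property. Let $L=r(p)$ and $N$ be large, and let $\Lambda\ge N^2$. Denote by $|h|_j^*$ the supremum of $|h|_j$ over the ball of radius $2L/N$ about $p$. Then
\begin{align*}
|G|_{k-2}(p)\lesssim{}&|G|_{k-3}(p)+\sum_{j\le k-2}N^{k-2-j}|h|_j^*\\
&+N^{k-J+n+2m+2}\big(|h|_1^*+\kappa((1-2/N)L)\big)\\
&+\Lambda^l\kappa((1+c)L)+\Lambda^{-1}N^l|h|_l^*.
\end{align*}
\end{lemma}

\begin{proof}
Work at scale $L$. Apply the Gram--Schmidt process, in each metric, to a $g_0$-orthonormal frame at $p$ starting with $\partial_r$. Let $x$ and $y$ be the resulting normal coordinates for $g_1$ and $g_2$. In this proof, $z=(x,y)$, $X=x+y$, $Y=x-y$, and $z$ stays in a small fixed ball. We have
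\[
\cP=-4\nabla_X\cdot\nabla_Y+O(|z|^2)\partial^2+O(|z|)\partial.
\]
On the exact cone, the Hessian of $r^2$ is $2g_0$. So for large $L$ we have $r(x)^2\ge1+2x^1+\frac34|x|^2$, and similarly for $y$. Therefore
\begin{equation}\label{convex}
r(x)^2+r(y)^2\ge2+\frac{|Y|^2}8-\frac1{4N}\quad\text{if }|X|\le\frac\varrho8,\quad\text{where }\varrho=|Y|^2+\frac1N.
\end{equation}

\emph{Step 1: the waves.} Let $Q$ be one of the quadratic forms $Q_i(\eta)=|\eta|^2+\eta_i^2$, $1\le i\le n$, and let $\Sigma_\eta=\{Y\cdot\nabla Q(\eta)=0\}$. This hyperplane is transversal to $\eta\cdot\nabla_Y$. Solve the eikonal equation of $\cP$ in the form
\[
\phi=\eta\cdot X+\Phi(z,\eta),\qquad\Phi|_{\Sigma_\eta}=0,\qquad\Phi=O(|z|^3|\eta|),
\]
with $\Phi$ homogeneous of degree one. Let $q$ be a homogeneous polynomial of degree $k-2$. Set $\eta_{ab}=\eta_ae_b-\eta_be_a$, and
\[
a^\flat=q(\eta)(Y\cdot\eta_{ab})(Y\cdot\eta_{cd}).
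\]
Solve the transport equations for $a=\sum_{j\le k+m+n+1}a_j$, where $a_j$ is homogeneous of degree $k-j$. The data on $\Sigma_\eta$ are $a_0=a^\flat$, and $a_j=0$ for $j\ge1$. Since $e^{i\eta\cdot X}a^\flat$ solves the flat equation exactly,
\begin{equation}\label{vanish}
a_0=a^\flat+O(|z|^4),\qquad a_1=O(|z|^3),\qquad a_j=O(|z|)\quad(j\ge2).
\end{equation}
Set
\[
\Psi=\int e^{i\phi}a\,(1-\zeta(|\eta|))\,\zeta(|\eta|/\Lambda)\,d\eta.
\]
Then $\cP\Psi=O(1)$ in $C^m$.

The Taylor coefficients at $z=0$ of $\Phi$ and of $a_j/q$ belong to $\mathbb C[\eta,1/Q]$. Indeed, their homogeneous parts in $z$ are found recursively by solving $\eta\cdot\nabla_Yu=f$ with $u|_{\Sigma_\eta}=0$, and
\[
u(X,Y)=\int_0^{Y\cdot\nabla Q/(2Q)}f(X,Y-s\eta)\,ds.
\]
The power of $Q$ in the denominator is bounded in terms of $j$ and the order of the coefficient. It does not depend on $k$ or on the metrics.

\emph{Step 2: the local part and the tail.} Consider terms $z^\beta b(z,\eta)e^{i(\eta\cdot X+s\Phi)}$, with $b$ a symbol and $0\le s\le1$. Call $\operatorname{ord}b-|\beta|/2$ the \emph{type} of such a term. A factor $\Phi$ lowers the type by $1/2$, and a derivative in $z$ raises it by at most $1$.

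The terms $e^{i\phi}a_j$ with $j\ge J$ have type at most $k-J$. For $j<J$, expand $e^{i\Phi}$ to order $2J$ with an integral remainder, and then expand each $\Phi^ia_j$ in $z$ to order $6J$. This gives
\begin{equation}\label{split}
e^{i\phi}a=e^{i\eta\cdot X}\sum_{|\beta|<6J}z^\beta p_\beta(\eta)+\text{(superpositions of terms of type $\le k-J$)}.
\end{equation}
By Step 1, there is $J'$, depending only on $J$, such that all $p_\beta$ are polynomials when $Q^{J'}$ divides $q$. We consider only such $q$. The forms $Q_i$ have no common complex zero except $0$. By the Nullstellensatz, we can fix $k\ge J$ so that the admissible $q$, for $Q=Q_1,\dots,Q_n$, span all homogeneous polynomials of degree $k-2$.

Without the frequency cutoffs, the first sum in \eqref{split} integrates to a combination of the distributions $z^\beta\partial^\alpha\delta(X)$. By \eqref{vanish}, $|\alpha|-|\beta|\le k-3$ for all of them, except for those coming from $e^{i\eta\cdot X}a^\flat$.

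Now let $|X|\asymp\varrho$. There, with the cutoffs, the first sum contributes $O(1)$ to $\Psi$ and its derivatives, because $\Lambda|X|\gtrsim\Lambda^{1/2}$. Also $|z|^2\lesssim\varrho$, so $|\partial_\eta^\alpha\Phi|\lesssim|z||X||\eta|^{1-|\alpha|}$, and $|z|$ is small. Integrating by parts in $|\eta|\ge1/\varrho$, we see that a term of type at most $t$, where $t\ge0$, contributes $O(\varrho^{-n-t})$. Since $\varrho\ge1/N$,
\begin{equation}\label{tail}
|\partial_z^\alpha\Psi|\lesssim N^{k-J+n+|\alpha|}\qquad\text{for }\varrho/16\le|X|\le\varrho/8.
\end{equation}

\emph{Step 3: the terms with $\cK$.} With a small fixed $c_2>0$, set
\[
\Theta=\zeta(|Y|/c_2)\,\zeta(16|X|/\varrho)\,\Psi.
\]
Write $\cP\Theta=F_1+F_2$, where $F_2$ collects the terms in which the first cutoff is differentiated. Each derivative of the second cutoff costs at most $N$. By \eqref{tail},
\[
\|F_1\|_{C^m}\lesssim N^{k-J+n+m+2},\qquad\|F_2\|_{C^m}\lesssim\Lambda^{k+n+m+1}.
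\]
By \eqref{convex}, $\max(r(x),r(y))>1-1/N$ on $\supp F_1$, and $\max(r(x),r(y))>1+2c$ on $\supp F_2$, for some $c>0$. Split $F_1$ into a part supported in $r(x)>1-2/N$ and a part supported in $r(y)>1-2/N$, at the cost of a factor $N^m$. Split $F_2$ similarly. By \eqref{pair}, for $l\ge k+n+m+1$,
\begin{equation}\label{Kterm}
|\la\cK,\cP\Theta\ra|\lesssim N^{k-J+n+2m+2}\kappa((1-2/N)L)+\Lambda^l\kappa((1+c)L).
\end{equation}

\emph{Step 4: the diagonal.} In our coordinates, the diagonal in \eqref{id1} is a graph $x=\mathsf x(y)$, where $\mathsf x(0)=0$ and $\mathsf x$ tends to the identity as $L\to\infty$. On this graph, and on $\{x=y\}$, $F_2$ vanishes and $F_1$ is supported in $|y|\le1/N$. Let $\tilde h$ be the difference of the two dual metrics, each written in its own normal coordinates. Solutions of the geodesic equation depend on its coefficients in a Lipschitz way. Hence, for $|y|\le1/N$,
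\[
|\mathsf x(y)-y|\lesssim|h|_1^*,\qquad|\partial^j\tilde h(y)|\lesssim|h|_{j+2}^*.
\]
We may therefore integrate $\cP\Theta$ over $\{x=y\}$ instead, with an error $O(\|F_1\|_{C^1}|h|_1^*)$. By the symmetry of $P_2$, the new integral is
\[
I=\int\big((P_1-P_2)_x\Theta\big)(y,y)\,dV_2(y),
\]
where now $P_1-P_2=-\tilde h^{ab}\partial_a\partial_b+b\cdot\partial$, and $b$ is a combination of $\tilde h$ and $\partial\tilde h$ with coefficients bounded in $C^\infty$.

On $Y=0$, a symbol of integer order $t\ge0$ defines a distribution in $X$ of order at most $t+n+1$. Since $1-\zeta(|\eta|/\Lambda)$ is $O(\Lambda^{-1})$ as a symbol of order one, removing the cutoff at $\Lambda$ changes $I$ by $O(\Lambda^{-1}N^l|h|_l^*)$, if $l\ge k+n+7$.

We then use \eqref{split}. On $Y=0$ we have $\nabla_\eta(\eta\cdot X+s\Phi)=(\mathrm{Id}+O(|X|^2))X$, so each factor of $z$ lowers the order of the symbol by one. The terms of type at most $k-J$, differentiated up to twice, thus give distributions of order at most $k-J+n+3\le k-7$. These act on $\tilde h$ and $\partial\tilde h$, multiplied by derivatives of the cutoff of order at most two. Their contribution, together with that of the low frequency cutoff, is bounded by
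\[
\sum_{j\le k-4}N^{k-4-j}\sup_{|y|\le1/N}|\partial^j\tilde h|\lesssim\sum_{j\le k-2}N^{k-2-j}|h|_j^*.
\]
The terms $z^\beta\partial^\alpha\delta(X)$ with $|\alpha|-|\beta|\le k-3$ contribute $O(\sum_{j<k}|\partial^j\tilde h(0)|)$. In the term with $a^\flat$, two derivatives must fall on the factors of $Y$, producing $-2q(\eta)\tilde h(\eta_{ab},\eta_{cd})$. So this term contributes a nonzero constant times $q(\partial)(\cR\tilde h)_{abcd}(0)$, plus derivatives of $\tilde h$ at $0$ of order less than $k$.

Let $q$ and the indices vary. By \eqref{id1} and \eqref{Kterm}, $|\partial^{k-2}\cR\tilde h(0)|$ is bounded by $\sum_{j<k}|\partial^j\tilde h(0)|$ and the right-hand side of the lemma. The Gauss lemma gives $\tilde h^{ab}y_b=0$, so by \eqref{SV} the same bound holds for $|\partial^k\tilde h(0)|$.

Finally, the $(i+2)$-jet of a metric at the center of normal coordinates and the components of $\Rm,\dots,\nabla^i\Rm$ there are universal polynomials in each other. Therefore $|G|_i(p)$ and $\sum_{j\le i+2}|\partial^j\tilde h(0)|$ bound each other, up to $O(|h|_i(p))$. Using this with $i=k-2$ and $i=k-3$ completes the proof.
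\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The operator $D=r\nabla_{\partial_r}$ of the cone commutes with $r^i\nabla^i_{g_0}$. Integration from infinity gives
\[
\|u\|_{j,N}\lesssim N^{-1}\|Du\|_{j,N}\lesssim N^{-1}\|u\|_{j+1,N},\qquad u\in S^{-\infty}.
\]
For a metric of the form \eqref{metric}, $\Rm(\partial_r,\cdot,\partial_r,\cdot)$ equals $\frac12g''-\frac14g'g^{-1}g'$ up to sign, where the primes denote $\mathcal L_{\partial_r}$. So $D^2h$ is a combination of $G$, $Dh$ and $h$ with coefficients in $S^0$. For large $N$, this gives $\|h\|_{j,N}\lesssim N^{-2}\|G\|_{j,N}$.

Take $J\ge C_0+3m+n+10$ in Lemma~\ref{lemP}, and set $H_N=\|G\|_{k-2,N}<\infty$. Then
\[
\|G\|_{k-3,N}\lesssim N^{-1}H_N,\qquad\|h\|_{j,N}\lesssim N^{j-k}H_N\quad(j\le k-2).
\]
Choose $\Lambda=e^{\delta N}$, with $\delta>0$ so small that $(l+1)\delta\le\frac12\log(1+c)$. Multiply the estimate of Lemma~\ref{lemP} by $\omega(L)^N$. This weight changes by a bounded factor over a distance $2L/N$. The first line is then $O(N^{-1}H_N)$. By Lemma~\ref{lemK} and the choice of $J$, the second is $O(N^{-1}H_N+R_2^N)$, with some $R_2\ge\omega(2R)$ independent of $N$. For the third line, use Lemma~\ref{lemK}, and Lemma~\ref{lemR} with $\delta/2$. It is $O(N^{l+C_0}e^{-\delta N/2}H_N+R_2^N)$. The bounded range of $L$ not covered by Lemma~\ref{lemP} contributes $O(R_2^N)$, after we enlarge $R_2$. Altogether,
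\[
H_N\lesssim N^{-1}H_N+R_2^N.
\]
Hence $\|h\|_{m,N}\lesssim H_N\lesssim R_2^N$ for all large $N$. Let $N\to\infty$. We get $h=0$ in $\Omega=\{\omega(r)>R_2\}$, and, by Lemma~\ref{lemK}, $\kappa(T)=0$ when $\omega(T)>R_2$.

Thus $Uf=f$ and $U^tf=f$ for all $f\in C_0^\infty(\Omega)$. For two such functions and any bounded Borel function $F$,
\[
\la F(P_2)f,u\ra=\la UF(P_1)f,u\ra=\la F(P_1)f,u\ra.
\]
So the wave equations on $M_1$ and $M_2$ have the same source-to-solution map on $(0,\infty)\times\Omega$. By \cite[Theorem~2]{HLOS}, two connected complete Riemannian manifolds of dimension $n\ge2$ are isometric if these maps agree on a nonempty open set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Assume that the Taylor series differ. Then
\[
\gamma_1(u)-\gamma_2(u)=u^\nu H+O(u^{\nu+1}),
\]
with an integer $\nu\ge1$ and a tensor $H\ne0$ on $Z$. Let $\mu_0<\mu_1\le\cdots$ be the eigenvalues of $\mathcal A=(-\Delta_Z+(n-2)^2/4)^{1/2}$, with real orthonormal eigenfunctions $\phi_j$. On $Z$, define
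\[
\mathcal D=\dv H\nabla+\tfrac14\big(\Delta_Z\tr H+\nu(\nu+2-n)\tr H\big),
\]
and set $\mathcal Z=\{\nu+2,\nu+4,\dots\}$.

\begin{lemma}\label{lemB}
If $j,k\ge1$, $\mu_j+\mu_k>\nu$ and $|\mu_j-\mu_k|\notin\mathcal Z$, then $\la\mathcal D\phi_j,\phi_k\ra=0$.
\end{lemma}

\begin{proof}
Work at a scale $L\to\infty$, and set $\alpha_j=\mu_j+1-n/2>0$. For $1\le\lambda\le2$, start from the truncated Bessel wave
\[
(1-\zeta(Lr/4R))\,r^{1-n/2}J_{\mu_j}(\lambda r)\phi_j.
\]
The operator $Lr(P_1-P_0)$ is a combination, with coefficients in $S^0$, of $r^{-1}\partial_r$ and of $r^{-2}$ times operators of order at most two on $Z$. So for $r\ge1$, applying $P_1-\lambda^2$ produces terms $e^{\pm i\lambda r}r^{(1-n)/2}a_\pm$ with $a_\pm\in L^{-1}S^{-2}$. On such amplitudes in $S^{-i}$, the operator $P_1-\lambda^2$ acts as $\mp2i\lambda\partial_r$ modulo $S^{-i-2}$. We can therefore remove the error to infinite order by corrections supported in $r\ge1$, with amplitudes in $L^{-1}S^{-1}$. We obtain $v_\lambda$, smooth in $\lambda$, with
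\[
|v_\lambda|_m\lesssim r^{\alpha_j},\qquad|(P_1-\lambda^2)v_\lambda|_m\lesssim(Lr)^{-1}r^{\alpha_j-2}\qquad(r\le1),
\]
and $(P_1-\lambda^2)v_\lambda\in L^{-1}S^{-\infty}$ for $r\ge1$. Construct $u_\lambda$ in the same way from $\phi_k$ and $P_2$.

Take a real $0\ne b\in C_0^\infty(1,2)$, and apply \eqref{green} to
\[
V=\int be^{-i\lambda t}v_\lambda\,d\lambda,\qquad u=\int be^{i\lambda t}u_\lambda\,d\lambda.
\]
By \eqref{profile} and the isometry of the wave operators, $V$ is asymptotic as $t\to\pm\infty$ to $e^{-it\sqrt{P_i}}W_{i,\pm}c_\pm$, with the same $c_\pm$ for $i=1,2$. Hence $KV\to0$, and similarly $KV_t\to0$. Integrating over $\R$, we get
\[
\int b^2\la(P_1-P_2)v_\lambda,u_\lambda\ra\,d\lambda=-\la\cK,F\ra,\qquad F=\cP\int b^2v_\lambda(x)u_\lambda(y)\,d\lambda.
\]
Integration by parts in $\lambda$ shows that $F$ decreases rapidly in $\max(r(x),r(y))$.

Choose $0<\delta<\min(1,\alpha_j,\alpha_k)$ and $\sigma$ with $\sigma<\nu<\sigma+\delta<\mu_j+\mu_k$. Decompose $F$ dyadically in $s=\max(r(x),r(y))$. Apply \eqref{pair} in the larger variable, together with Lemma~\ref{lemK}(a) and the bound $(Lr)^{-1}\lesssim(Lr)^{-\delta}$. The piece with $s\le1$ contributes $O((Ls)^{-\sigma-\delta}s^{\mu_j+\mu_k})$, and the piece with $s\ge1$ contributes $O(L^{-\sigma-\delta}s^{-1})$. Thus $\la\cK,F\ra=o(L^{-\nu})$.

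On the other hand, use \eqref{Pdot}, dominated convergence, and the identity $\Delta(vu)=2\nabla v\cdot\nabla u-2\lambda^2vu$ for two solutions on the cone. They give
\[
L^\nu\la(P_1-P_2)v_\lambda,u_\lambda\ra\to\lambda^\nu\la\mathcal D\phi_j,\phi_k\ra\int_0^\infty r^{-\nu-1}J_{\mu_j}(r)J_{\mu_k}(r)\,dr.
\]
By the Weber--Schafheitlin formula \cite[\S13.41]{W}, the last integral is a positive multiple of $E(\mu_j-\mu_k)$, where
\[
E(q)=\frac1{\Gamma(1+\frac{\nu+q}2)\Gamma(1+\frac{\nu-q}2)}=\frac{2^\nu}{\pi\,\nu!}\int_{-\pi/2}^{\pi/2}e^{iqs}\cos^\nu s\,ds.
\]
The zeros of $E$ are the points of $\pm\mathcal Z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Consider the operator $\int_{-\pi/2}^{\pi/2}e^{is\mathcal A}\mathcal De^{-is\mathcal A}\cos^\nu s\,ds$. By the lemma, only finitely many of its matrix entries with $j,k\ge1$ are nonzero, so it is smoothing. Regard $H$ as a function on $SZ$. Egorov's theorem gives
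\begin{equation}\label{xray}
\int_{-\pi/2}^{\pi/2}(H\circ\varphi_s)\cos^\nu s\,ds=0.
\end{equation}
Identities of this kind are the basis of the boundary determination in \cite{JS,GLT}. By the spectral theorem, $H$ is a sum of eigenfunctions of the flow with frequencies in $\pm\mathcal Z$. In case (a) there are none, which is a contradiction.

Let $n=2$ and $\beta=2\pi/\ell$. In cases (b) and (c), either $\beta$ is not an integer, or $\beta=1$ and $\nu\ge2$. So neither $0$ nor $\beta$ belongs to $\{\nu\}\cup\mathcal Z$. Choose an integer $q\ge0$ with $\hat H=\int He^{-iq\beta\theta}d\theta\ne0$. Then $q\beta\in\mathcal Z$, and hence $q\ge2$. Write $q=q_1+q_2$, with $q_1,q_2\ge1$ and $|q_1-q_2|\le1$. Lemma~\ref{lemB} gives
\[
0=\la\mathcal De^{-iq_1\beta\theta},e^{-iq_2\beta\theta}\ra=\tfrac14\big(\nu^2-(q_1-q_2)^2\beta^2\big)\hat H,
\]
which is again a contradiction.

In case (c) with $n\ge3$, lift $H$ to the sphere and consider the tensor $\tilde H=r^{2-\nu}H$ on $\R^n\setminus0$. Its Cartesian components are homogeneous of degree $-\nu$. By \eqref{xray}, its X-ray transform vanishes on all lines missing the origin. Take an affine plane missing the origin, spanned by orthonormal vectors $a$, $b$. On it, $\cR\tilde H(a,b,a,b)$ is smooth and integrable. Its integral over a line is the second normal derivative of the X-ray transform of $\tilde H$, which is zero. By the injectivity of the Radon transform, and by continuity, $\cR\tilde H(a,b,a,b)=0$ at every $x\ne0$, for all $a$ and $b$. Taking $a=x$ and using \eqref{SV}, we get $\nu(\nu-1)\tilde H=0$. This is impossible, since $\nu\ge2$.

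Thus the Taylor series agree in all three cases, and Theorem~\ref{thm1} applies.
\end{proof}

\begin{remark}\label{rem}
Let $Z$ be a circle of length $2\pi/q$, and let $H=\cos(q\theta)\,d\theta^2$ with $q\in\mathcal Z$. Then $\mathcal D$ couples only modes with $|\mu_j-\mu_k|=q$, so Lemma~\ref{lemB} gives no information about $H$. We do not know whether such a term can be completed to a pair of nonisometric manifolds with the same scattering matrix. By Theorem~\ref{thm1}, any such pair must differ at a finite order at infinity.
\end{remark}

\appendix
\section{Scattering theory for conic ends}\label{appA}

\subsection{Wave operators and the heat kernel}
We use the following standard facts, see \cite{Me,HV,Fr,SB03,IN}. The operator $P=-\Delta_g$ has purely absolutely continuous spectrum. With the chosen end one associates isometries $W_\pm:L^2(\R_+\times Z)\to L^2(M)$, which intertwine multiplication by $\lambda$ with $\sqrt P$. The operator $W_+^*W_-$ acts as $\cS(\lambda)$. For every $f\in L^2(M)$,
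\begin{equation}\label{profile}
\chi\Big(e^{-it\sqrt P}f-\frac{r^{(1-n)/2}}{\sqrt{2\pi}}\int_0^\infty e^{i\lambda(\pm r-t)}(W_\pm^*f)(\lambda,\theta)\,d\lambda\Big)\to0
\end{equation}
in $L^2$, as $t\to\pm\infty$.

For $u\in C_0^\infty(M)$, integration in $r$ gives $\int|u|/r\lesssim\int|\nabla u|$ on each end. Combine this with the Sobolev inequality on dyadic annuli and the Poincar\'e inequality on the compact part. We get $\|u\|_{L^{n/(n-1)}}\lesssim\|\nabla u\|_{L^1}$. By Nash's argument, the heat kernel satisfies the scale invariant bound
\begin{equation}\label{heat}
e^{-tP}(x,x)\lesssim t^{-n/2},\qquad t>0,\quad x\in M.
\end{equation}

\subsection{Plane wave phases and amplitudes}
Consider an outgoing unit speed geodesic starting at radius $r$. Parametrize it by $v\in(0,1]$, so that its radius is $r/v$, and write its angular momentum as $r\xi$. With $\gamma=\gamma(v/r)$ and $\rho=(1-v^2|\xi|_\gamma^2)^{1/2}$, the equations are
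\[
\frac{d\theta}{dv}=-\frac{\gamma^{-1}\xi}\rho,\qquad\frac{d\xi}{dv}=\frac{\partial_\theta|\xi|_\gamma^2}{2\rho},\qquad\frac{dt}{dv}=-\frac r{\rho v^2}.
\]
The first two are smooth up to $v=0$ and $1/r=0$. Let $\iota$ be small, $r>R$, and $d_Z(\theta(x),\theta')<\iota$. By the inverse function theorem, exactly one such geodesic with small $\xi$ starts at $x$ and tends to $\theta'$. Define
\[
\phi(x,\theta')=\lim_{t\to\infty}(r(t)-t)=r-r\int_0^1\frac{1-\rho}{\rho v^2}\,dv.
\]
Then $\phi/r$ is smooth in $(1/r,\theta,\theta')$ and equals $\cos d_Z(\theta,\theta')$ at $1/r=0$. By the first variation formula, $\nabla_x\phi$ is the velocity of the geodesic, so $|\nabla_x\phi|_g=1$.

Take the maximum of $\phi$, $r\cos(\iota/2)$ and $2R$, each where it is defined. This function is $1$-Lipschitz on $M$, and on the end it differs from $B(\cdot,\theta')$ by a bounded amount. This proves \eqref{dist}.

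The function $r\Delta\phi$ is smooth in the same variables and vanishes at $1/r=0$, $\theta=\theta'$. So $\Delta\phi=O(v^2/r)$ along the geodesic. We can therefore solve
\[
2\nabla\phi\cdot\nabla a_j+(\Delta\phi)a_j=-\Delta a_{j-1},\qquad a_{-1}=0,
\]
by integration from $v=0$, with $a_0>0$ and with $r^ja_j$ smooth in $(1/r,\theta,\theta')$. These bounds are uniform under rescaling.

\subsection{Proof of Proposition~\ref{pr2}}
We may assume that $\varepsilon<\iota/8$. Take $\phi$ and $a_j$ for $g_1$ at scale $T$. On the exact cone, $\xi_\infty=-d_{\theta'}\phi(x(t),\theta_\infty)$ is independent of $t$ for large $t$. Let $F(s,\theta')$ be supported within $\varepsilon/2$ of $(a,\theta_\infty)$, and let it be obtained by applying a $\Psi$DO with microsupport close to the covector $(1,\xi_\infty)$ there. Let $\zeta_1(\theta)$ equal $1$ within $\iota/4$ of $\theta_\infty$ and vanish beyond $\iota/3$. For large $t_0$ and $J$, and for $t\ge t_0-1$, set
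\[
W=\zeta_1\sum_{j\le J}\int a_j(x,\theta')(\partial_s^{J-j}F)(\phi(x,\theta')-t,\theta')\,d\theta'.
\]
This function has the support property (i).

By the transport equations, $\Box_1W$ is the sum of $\zeta_1\int(P_1a_J)F(\phi-t,\theta')\,d\theta'$ and of terms in which $\zeta_1$ is differentiated. The former is $O(r^{-J}\|F\|_{C^i})$ in $C^i$. On the support of the latter, $|d_{\theta'}\phi|\ge cr$. Expand $F$ in a Fourier integral, with $(\lambda,\xi)$ dual to $(s,\theta')$. For $|\xi|\le cr|\lambda|/2$, non-stationary phase in $\theta'$ bounds the $j$-th term by $r^{-j}|\lambda|^{J-j}O(\la r\lambda\ra^{-\infty})$. For $|\xi|\ge cr|\lambda|/2$, we have $r^{-j}|\lambda|^{J-j}\lesssim r^{-J}\la\xi\ra^J$, and $\hat F$ decreases rapidly there if $t_0$ is large. So these terms are $O(r^{-J})$ with all derivatives, with a constant controlled by any Sobolev norm of the input.

The singularities of $W$ lie close to the ray. Continue $W$ backward to $t=0$ by solving the wave equation near the compact segment $x([0,t_0])$, and cut it off to a small neighborhood of $\{(t,x(t))\}$. By propagation of singularities, the new errors are at least as regular as the old ones. Property (i) persists. Indeed, $r$ increases along the ray, and $B(x(t),\theta_\infty)\ge t+a$, because $B$ is $1$-Lipschitz on the cone and equality holds for large $t$.

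The map $\theta'\mapsto d_x\phi$ is a local diffeomorphism onto the unit cosphere. Hence $F\mapsto\partial_t^2W(0)$ is a Fourier integral operator of order $J+2-(n-1)/2$, associated with a canonical graph. It is elliptic in a neighborhood of $(x_0,\xi_0)$ which is independent of $J$ and of large $T$. Choose $A$ with microsupport in that neighborhood, and let $F$ be a microlocal inverse applied to $Af$. Correct the regular difference $Af-\partial_t^2W(0)$ by adding to $W$ its product with $t^2/2$, cut off to small $t$. Set $V=\partial_tW$.

Then $V_t(0)=Af$. For any given $i$ and $l$, we have $\|F\|_{C^i}\lesssim\|f\|_{H^{-l}}$ if $J$ is large, which proves (ii). Also, $\|W(0)\|_{H^4}+\|W_t(0)\|_{H^3}\lesssim\|f\|_{H^2}$. The energy estimates for $W$ and $V$ then bound $\|V\|$ and $\|V_t\|$.

Since $\Delta_Z$ commutes with $P_0$, the norm $\|[P_1,\Delta_Z]V\|$ is at most $C\la t\ra^{-2}$ times the energy norms of $V$ and $\Delta_ZV$. By Gr\"onwall's inequality, those are $O(\|f\|_{H^2})$ as well. Finally, $h(\partial_r,\cdot)=0$ implies
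\[
|(P_1-P_2)V|\lesssim(Tr)^{-\nu}r^{-1}\big(|\partial_rV|+r^{-1}|\nabla_ZV|+r^{-1}|\nabla_Z^2V|\big).
\]
The $L^2$ norm of the bracket is controlled by the same energies. This proves (iii).\qed

\section{A Carleman estimate at infinity}\label{appB}
Let $\mathsf P$ be a self-adjoint operator on a Hilbert space $\mathcal H$, with $\lambda^2\le\mathsf P\le4\lambda^2$. Let either $b=0$ and $s\ge1$, or $b=n$ and $s\ge100n$. Set
\[
e^\psi=\omega(r)^s(1+T/r)^{1/4}(1+\lambda^2r^2/s^2)^{-b}.
\]

\begin{theorem}\label{carl}
There are $R$ and $C$, depending only on $g$, such that for all $\lambda>0$, $T\ge R$, and all smooth $\mathcal H$-valued $w$ with compact support in $r\ge R$,
\[
\|e^\psi r^{-1}w\|_{L^2(T<r<8T)}\le C\|e^\psi r(P-\mathsf P)w\|.
\]
\end{theorem}

\begin{proof}
Write $dV=r^{n-1}\varpi\,dr\,dV_{\gamma_0}$. Put $t=\log r$ and
\[
v=e^\psi r^{(n-2)/2}\varpi^{1/2}w,\qquad f=e^\psi r^{(n+2)/2}\varpi^{1/2}(\mathsf P-P)w.
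\]
The two norms in the theorem are those of $v$ and $f$ with respect to $dt\,dV_{\gamma_0}$. Below, $|\cdot|$ and $(\cdot,\cdot)$ refer to $L^2(Z;\mathcal H)$, and primes denote $\partial_t$. We have
\begin{equation}\label{conj}
f=v''-2\psi'v'+(\psi'^2-\psi'')v-Q(t)v+r^2\mathsf Pv.
\end{equation}
Here $Q(t)$ is a symmetric elliptic operator of order two on $Z$, with
\[
(Qv,v)\ge c|\nabla_Zv|^2-C|v|^2,\qquad|(Q'v,v)|\le Cr^{-1}(|\nabla_Zv|^2+|v|^2).
\]
Pairing \eqref{conj} with $-2v'$ gives
\begin{multline}\label{mult}
-2\operatorname{Re}\int(f,v')\,dt\\
=\int\big(4\psi'|v'|^2+(2\psi'\psi''-\psi''')|v|^2+2r^2(\mathsf Pv,v)-(Q'v,v)\big)\,dt.
\end{multline}

Write $\psi=\psi_1+\psi_2+\psi_3$, according to the three factors of $e^\psi$. For large $R$, we have $2s/3\le\psi'\le s$. For $i=1,2$, we have $|\psi_i'''|\le\psi_i''$. Moreover, $\psi_1''\ge csr^{-1/2}$, and $\psi_2''\ge c$ for $T<r<8T$. The concave factor satisfies
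\[
|2\psi'\psi_3''|+|\psi_3'''|\le16b\lambda^2r^2/s\le\lambda^2r^2.
\]
So the first three terms of the integrand in \eqref{mult} add up to at least
\[
2s|v'|^2+\big(cs^2r^{-1/2}+cs\psi_2''+\lambda^2r^2\big)|v|^2.
\]
Pairing \eqref{conj} with $r^{-1}v$ gives
\[
\int r^{-1}|\nabla_Zv|^2\,dt\le C\int\big(r^{-1}(s^2+\lambda^2r^2)|v|^2+|f|^2\big)\,dt.
\]
Hence the term with $Q'$ is absorbed, up to $C\int|f|^2dt$, when $R$ is large, independently of $s$, $\lambda$ and $T$. The left-hand side of \eqref{mult} is at most $\int(|f|^2+|v'|^2)\,dt$. We conclude that $\int\psi_2''|v|^2\,dt\le C\int|f|^2\,dt$, which proves the theorem.
\end{proof}

\end{document}
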